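\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Relaxational heating and cooling in radiating stellar collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Causal heat transport is usually found to make a collapsing star hotter
than Eckart theory predicts for the same luminosity. This conclusion rests
on particular models and on the truncated transport equation. We derive a
non-perturbative criterion for the sign of the effect in any spherical star,
in both the truncated and the full Israel-Stewart theory. In the truncated
theory a growing flux always heats the interior, and we find closed-form
bounds that fix the temperature to 11 per cent for thermal neutrino
transport. We then solve the full equation for shear-free collapse from a
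static state, and prove that the solution is unique and smooth up to horizon
formation. We obtain the exact thresholds in compactness and collision law
for heating to persist. Thermal neutrino transport lies beyond them: in an
opaque star the full theory lowers the interior temperature, whereas the
truncated theory raises it.
\end{abstract}

\section*{1 Introduction}

A collapsing star loses energy through a flux of neutrinos and photons, and
the law of heat transport relates this flux to the internal temperature. The
Eckart law assumes that the flux adjusts instantly to the temperature
gradient. The causal theory of Israel and Stewart (1979) allows it a finite
relaxation time, and the two theories then assign different temperatures to a
star of given luminosity.

Di Prisco et al. (1996) and Herrera and Santos (1997) found that relaxation
can have a significant effect, and Govender et al. (1998) showed that it
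raises the central temperature in an exact geodesic model. Govender, Maartens
and Maharaj (1999), hereafter GMM, treated an accelerating star that departs
far from an initial static state. For a collision time proportional to
$T^{-\sigma}$, they calculated the rise in temperature to first order in the
relaxation time, and exactly when $\sigma=0$. They also gave an identity that
relates the change in temperature gradient to the growth of the flux.
Exact temperatures were later found for special exponents, notably $\sigma=4$
(Govinder and Govender, 2001, Naidu and Govender, 2005), and for conformally
flat and shearing models (Maharaj and Govender, 2005, Naidu et al., 2006,
Govender et al., 2014). Higher core temperatures remain the accepted outcome
(see Govender, 2026, Govinder et al., 2026).

These temperatures were calculated from the truncated, or Maxwell-Cattaneo,
equation. The full equation has a further term, required by the Israel-Stewart
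form of the entropy production, which is of the same order in the relaxation
time as the term retained. Truncation is known to matter in viscous cosmology
(Hiscock and Salmonson, 1991, Maartens, 1995). In stellar collapse the full
equation has been used to study the dynamics (Herrera and Santos, 2004,
Herrera et al., 2009), and Naidu and Govender (2005) raised its effect on the
temperature as an open problem. The difficulty is that the temperature then
obeys a nonlinear partial differential equation instead of a radial ordinary
one. We know of no earlier global solution of this problem.

In this paper we first find a criterion for heating that applies to both
equations, in any spherical star and with any transport coefficients. For the
truncated equation we supplement it by upper and lower bounds, valid for all
relaxation times. We then solve the full equation in the model of GMM, for all
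relaxation times and $0\le\sigma\le2$, and determine when their conclusion
survives. For $\sigma={3\over2}$, the value appropriate to thermal neutrinos,
it is reversed in an opaque star. As in the earlier work, the metric and flux
are supplied by the field equations, and the transport equation is used to
find the temperature.

\section*{2 Stellar model}

In comoving coordinates a general spherical interior is described by
\be \label{metric}
ds^2=-A^2dt^2+B^2dr^2+R^2d\Omega^2\,,\qquad 0\le r\le r_\Sigma\,,
\ee
where $A$, $B$, $R$ are smooth functions of $t$ and $r$, and $\Sigma$ is the
surface. We use units with $c=8\pi G=1$, and write dots and primes for
$\partial/\partial t$ and $\partial/\partial r$. The 4-velocity is
$u^a=A^{-1}\delta^a{}_0$, and the expansion is $\Theta=\dot V/(AV)$, where
$V=BR^2$ measures comoving volume. The heat flux is $q_a=q\chi_a$, with
$\chi^a$ the outward unit radial vector. The general results of section 3
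require nothing more.

The model used by GMM is that of de Oliveira et al. (1985), in which
\be \label{model}
A=A_0(r)\,,\qquad B=B_0(r)f(t)\,,\qquad R=rB_0(r)f(t)\,.
\ee
Here $A_0$ and $B_0$ describe any regular static star with $A_0'>0$ for $r>0$.
Let its mass and areal radius be $m_0$ and $R_0$, and define
\[
\mu={2m_0\over R_0}\,,\qquad a={m_0\over R_0^2}\,,\qquad s=\sqrt f\,,
\qquad H=-{\dot f\over f}\,,
\]
so that $A_\Sigma^2=1-\mu$. The field equations and the matching to a Vaidya
exterior give (Santos, 1985, Bonnor et al., 1989)
\be \label{flux}
q={2A_0'H\over A_0^2B_0f}\,,\qquad \dot s=-{a(1-s)\over s^2}\,,\qquad
at=\tfrac12s^2+s+\ln(1-s)\,.
\ee
Thus $s$ decreases from $1$ at $t=-\infty$. It is convenient to put
$\delta=1-s$ and $k=a/s^3$. Then $H=2k\delta$ and $A_0\Theta=-3H$, while
\be \label{rates}
\dot\delta=k\delta(1-\delta)\,,\qquad \dot k=3k^2\delta\,,\qquad
h\equiv{\dot H\over H}=k(1+2\delta)\,,\qquad {\dot q\over q}=k(5-4s)\,.
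\ee

The surface redshift $z$ and the luminosity at infinity are given by
\[
{1\over1+z}=\left[{R'\over B}+{\dot R\over A}\right]_\Sigma
={s-\mu\over sA_\Sigma}\,,\qquad
L_\infty={(R^2q)_\Sigma\over2(1+z)^2}\,.
\]
The horizon therefore forms at the time $t_{\rm h}$ when $s=\mu$. Following
GMM, we fix the surface temperature by $T_\Sigma^4=L_\infty/(\xi R_\Sigma^2)$,
where $\xi$ is a positive constant. This gives
\be \label{surface}
(AT)^4_\Sigma={2a^2\over\xi}\,{(1-s)(s-\mu)^2\over s^7}\,.
\ee

\section*{3 Causal heat transport}

In the absence of viscosity and vorticity, the transport equation is
(Israel and Stewart, 1979, Hiscock and Lindblom, 1983, Maartens, 1996)
\be \label{IS}
\tau h_a{}^bu^c\nabla_cq_b+q_a=-\kappa\left(h_a{}^b\nabla_bT+Tu^b\nabla_bu_a\right)
-{\epsilon\over2}\,\kappa T^2\,\nabla_c(bu^c)\,q_a\,,\qquad
b={\tau\over\kappa T^2}\,.
\ee
Here $h_{ab}$ projects orthogonally to $u^a$, and the conductivity $\kappa$ and
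relaxation time $\tau$ are smooth positive functions of $t$, $r$ and $T$. The
full theory has $\epsilon=1$ and the truncated theory has $\epsilon=0$. We call
their temperatures $T_{\rm F}$ and $T_{\rm M}$, and denote the Eckart
temperature ($\tau=0$) by $\tilde T$. All three take the same positive value
on $\Sigma$, so that we compare stars of equal luminosity.

For the metric (\ref{metric}), equation (\ref{IS}) becomes
\be \label{radial}
-(AT)'={ABq\over\kappa}+S[T]\,,\qquad
S[T]={\tau B\over\kappa}\left[\dot q+{\epsilon\over2}\,q
\left({\dot b\over b}+A\Theta\right)\right].
\ee
Note that $\dot b$ includes the variation of $b$ through $T$.

\subsection*{3.1 General criterion for heating}

Let $Y=AT$ and $\tilde Y=A\tilde T$ be positive, continuously differentiable
solutions. Equation (\ref{radial}) is linear in the derivatives of $Y$, and
has the form
\[
-Y'+w(t,r,Y)\dot Y=F(t,r,Y)\,,\qquad
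w=-{\epsilon\tau Bq\over2\kappa}\,{\partial\ln b\over\partial Y}\,,
\]
with $F$ smooth. Since $\tilde T$ obeys (\ref{radial}) without the last term,
it satisfies
\[
-\tilde Y'+w(t,r,\tilde Y)\dot{\tilde Y}=F(t,r,\tilde Y)-S[\tilde T]\,.
\]
Subtracting, we find that $W=Y-\tilde Y$ obeys
\be \label{W}
-W'+w(t,r,Y)\dot W=\Lambda W+S[\tilde T]\,,
\ee
where $\Lambda$ is the mean of
$\partial F/\partial Y-\dot{\tilde Y}\,\partial w/\partial Y$ over values of
the third argument between $\tilde Y$ and $Y$. In particular $\Lambda$ is
continuous.

Consider a characteristic $dt/dr=-w(t,r,Y)$ that joins an interior point to
$\Sigma$. Along it, (\ref{W}) is a linear ordinary equation with $W_\Sigma=0$,
so that
\be \label{exact}
A(T-\tilde T)=\int_r^{r_\Sigma}S[\tilde T]\,
\exp\left(\int_r^{r_1}\Lambda\,dr_2\right)dr_1\,.
\ee
The exponential is positive. Where $q>0$ we also have
\[
S={\tau Bq\over2\kappa}\,{\partial\ln\Psi\over\partial t}\,,\qquad
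\Psi=q^2(bV)^\epsilon\,.
\]
We thus obtain the following criterion for a star with outward flux.

\medskip\noindent
{\bf (A)} {\em Evaluate $\Psi$ on the Eckart temperature. If $\dot\Psi>0$ along
the characteristic joining an interior point to $\Sigma$, then $T>\tilde T$ at
that point. If $\dot\Psi<0$ along it, then $T<\tilde T$. This holds for any
spherical star and any $\kappa$ and $\tau$.}
\medskip

Equation (\ref{W}) also gives $W'=-S[\tilde T]$ on $\Sigma$. Hence the sign of
$\dot\Psi$ at the surface always decides the sign of $T-\tilde T$ just beneath it.

In the truncated theory the characteristics are the slices $t={\rm const}$,
and the criterion is that the flux should grow. In the full theory the
relevant quantity is $bq^2V$. The Israel-Stewart entropy density lies below
its local equilibrium value by ${1\over2}bq^2$, so relaxation heats the
interior when the entropy deficit of the fluid elements grows. The deficit can
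fall while the flux rises, if the star contracts and warms quickly enough.

From now on we use the radiative transfer coefficients of GMM,
\be \label{coeff}
\kappa=\alpha T^{3-\sigma}\,,\qquad \tau=\beta T^{-\sigma}\,,\qquad
b={\beta\over\alpha}\,T^{-5}\,,
\ee
with $\alpha,\beta>0$ and $0\le\sigma<4$. These arise from
$\kappa=\gamma T^3\tau_{\rm c}$ and a collision time
$\tau_{\rm c}=(\alpha/\gamma)T^{-\sigma}$, so that
$\tau/\tau_{\rm c}=\beta\gamma/\alpha$. Thermal neutrinos have
$\sigma\approx{3\over2}$ (Martinez, 1996). We write
\[
n=4-\sigma\,,\qquad U=Y^4\,,\qquad X=Y^n\,,
\]
and, like GMM, we measure the temperature gradient by that of $X$. The Eckart
solution is
\be \label{eckart}
\tilde X=X_\Sigma+{n\over\alpha}\int_r^{r_\Sigma}A^nBq\,dr\,.
\ee

\subsection*{3.2 Truncated transport}

Take $\epsilon=0$, and a slice of any spherical star on which $q\ge0$ and
$\dot q\ge0$. Equation (\ref{radial}) is then
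\be \label{trunc}
-U'={4\over\alpha}A^nBq\,U^{\sigma/4}-M'\,,\qquad
M={4\beta\over\alpha}\int_r^{r_\Sigma}A^3B\dot q\,dr\,.
\ee
The right side is non-negative and sublinear in $U$, so a unique positive
solution extends to the centre. By (\ref{exact}) we have $U\ge\tilde U$, and
therefore
\[
-(U-\tilde U-M)'={4\over\alpha}A^nBq\left(U^{\sigma/4}-\tilde U^{\sigma/4}\right)\ge0\,.
\]
It follows that $U\ge\tilde U+M\ge U_\Sigma+M$. Using this and $M'\le0$, we get
\[
-(X-\tilde X)'=-{n\over4}\,U^{-\sigma/4}M'\le
-\left[(U_\Sigma+M)^{n/4}\right]'.
\]
Integration from the surface gives the two bounds
\be \label{bounds}
(\tilde U+M)^{n/4}\;\le\;(AT_{\rm M})^n\;\le\;
\tilde U^{n/4}+(U_\Sigma+M)^{n/4}-U_\Sigma^{n/4}\,.
\ee

These bounds are always close. For $0<p\le1$ and $0\le x_0\le\min(x_1,x_2)$,
the expression
\[
2^{1-p}(x_1+x_2-x_0)^p+x_0^p-x_1^p-x_2^p
\]
is concave in $x_0$ and non-negative at both ends of its range. It is thus
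non-negative throughout. Setting $p=n/4$, $x_0=U_\Sigma$, $x_1=\tilde U$ and
$x_2=U_\Sigma+M$, we see that the upper bound in (\ref{bounds}) is at most
$2^{\sigma/4}$ times the lower.

\medskip\noindent
{\bf (B)} {\em In any spherical star with a growing outward flux, and for every
relaxation time,}
\be \label{B}
1\;\le\;{T_{\rm M}\over\big(\tilde T^4+M/A^4\big)^{1/4}}\;\le\;2^{\sigma/(16-4\sigma)}\,.
\ee

For $\sigma={3\over2}$ the last factor is $2^{3/20}<1.11$. In the model
(\ref{model}) the flux grows at all times, by (\ref{rates}), and
\[
M={8a^2\beta\over\alpha s^6}\,(1-s)(5-4s)\left(A_\Sigma^2-A_0^2\right).
\]
For $\sigma=0$ the bounds coincide and reproduce the correction found by GMM.
For $\sigma>0$ the sign $T_{\rm M}>\tilde T$ in this model is already implicit
in their gradient identity. The new information in (\ref{B}) is the size of the
effect, without any restriction to small $\beta$.

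\section*{4 The full transport equation}

We now take $\epsilon=1$ in the model (\ref{model}), with $0\le\sigma\le2$.
As radial coordinate we use the depth
\[
y=\tfrac12\left(A_\Sigma^2-A_0^2\right),
\]
which increases from $0$ at the surface to a value $y_{\rm c}$ at the centre.
Define
\be \label{defs}
\omega={\dot Y\over Y}\,,\qquad
\Delta=1+\delta-{5\omega\over2k}\,,\qquad
N={A_0\over k\tau}={A_0^{1-\sigma}Y^\sigma\over\beta k}\,.
\ee
The quantity $N$ is the ratio of the collapse time-scale to the relaxation
time. By (\ref{rates}) and (\ref{coeff}), the square bracket in (\ref{radial})
equals $qk\Delta$. With (\ref{flux}), the transport equation becomes
\be \label{full}
\alpha Y^3Y_y=2\beta Hk\,(N+\Delta)\,,
\ee
or equivalently
\be \label{grad}
X_y=\tilde X_y\left(1+{\Delta\over N}\right),\qquad
\tilde X_y={2nH\over\alpha}\,A_0^{1-\sigma}\,.
\ee
The truncated equation has the same form, with $\Delta$ replaced by $5-4s$.
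Thus the sign of $\Delta$ determines whether relaxation steepens or flattens
the profile. The surface condition (\ref{surface}) gives
\be \label{DS}
\Delta_\Sigma={3\over8}-{3\delta\over2}+{5\mu\delta\over4(s-\mu)}
={12s^2-(9+22\mu)s+19\mu\over8(s-\mu)}\,.
\ee

\subsection*{4.1 Solution up to horizon formation}

Equation (\ref{full}) can be written as
\be \label{pde}
\omega+v\,{Y_y\over Y}={2\over5}\,k(N+1+\delta)\,,\qquad
v={\alpha Y^4\over5\beta H}\,.
\ee
Its characteristics satisfy
\be \label{char}
{dy\over dt}=v\,,\qquad {d\ln Y\over d\lambda}={2\over5}(N+1+\delta)\,,
\qquad d\lambda=k\,dt\,.
\ee
We start one from the surface at each time $t_0<t_{\rm h}$. It runs inward and
to the future, with $Y$ increasing, and along it
\be \label{dX}
{dX\over dy}={2nH\over\alpha}\,A_0^{1-\sigma}\left(1+{1+\delta\over N}\right).
\ee
The right side is bounded on each curve, so the curve continues until it
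reaches either the centre or the time $t_{\rm h}$. Furthermore
\[
{d\ln v\over d\lambda}={8N+3-2\delta\over5}>0\,.
\]
The time taken to reach any depth is therefore at most $y_{\rm c}/v(t_0)$,
which by (\ref{surface}) is
\be \label{lag}
\ell(t_0)={5\beta\xi y_{\rm c}\over\alpha a}\,{s_0^4\over(s_0-\mu)^2}\,,
\qquad s_0=s(t_0)\,.
\ee

Since $v$ depends on the temperature, characteristics could cross and produce a
discontinuity. To exclude this we use the standard device of following a
derivative of the solution along them (Lax, 1964). Let
$J=\partial t/\partial t_0$ at fixed $y$, so that $J=1$ on $\Sigma$. As long as
$J>0$, the neighbouring characteristics define a smooth local solution, and
varying $dt/dy=1/v$ gives
\be \label{J}
{dJ\over dt}=(h-4\omega)J\,.
\ee
We differentiate (\ref{pde}) with respect to $t$ at fixed $y$, using
\[
\dot v=(4\omega-h)v\,,\qquad \partial_t(kN)=\sigma\omega kN\,,\qquad
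v\,{Y_y\over Y}={2\over5}k(N+\Delta)\,,\qquad
\omega={2\over5}k(1+\delta-\Delta)\,.
\]
The terms in $\partial_t[k(1+\delta)]$ cancel, leaving
\[
{d(k\Delta)\over dt}=k\left[\Delta(4\omega-h)+N(n\omega-h)\right].
\]
With (\ref{rates}), this is the Riccati equation
\be \label{ric}
5\,{d\Delta\over d\lambda}=\Delta(3-17\delta-8\Delta)+2nN(\Delta_*-\Delta)\,,
\ee
where
\be \label{Dstar}
\Delta_*={3-2\sigma-2(1+\sigma)\delta\over2n}={1+\sigma\over n}\,(s-s_*)\,,
\qquad s_*={4\sigma-1\over2\sigma+2}\,.
\ee

By (\ref{DS}), $\Delta>-{3\over2}\delta$ on the surface. At any point where
$\Delta=-{3\over2}\delta$, equations (\ref{rates}) and (\ref{ric}) give
\be \label{bar1}
5\,{d\over d\lambda}\left(\Delta+\tfrac32\delta\right)
=3\delta+N\left[3-2\sigma+5(2-\sigma)\delta\right].
\ee
For $\sigma\le{3\over2}$ this is positive, so the inequality
$\Delta>-{3\over2}\delta$ persists.

For ${3\over2}<\sigma\le2$, the right side of (\ref{bar1}) is at least
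$3\delta-N$, and is positive when $N\le{3\over2}\delta$. For larger $N$ we use
\[
5\,{d\ln N\over d\lambda}=2\sigma(N+1+\delta)-15\delta
+5(1-\sigma){d\ln A_0\over d\lambda}\,.
\]
Together with (\ref{ric}), this shows that at any point where $\Delta=-N$,
\[
{d\over d\lambda}(\Delta+N)=(1-\sigma)N\,{d\ln A_0\over d\lambda}>0\,,
\]
because $A_0$ decreases inward. Hence $\Delta$ cannot reach
$-\max({3\over2}\delta,N)$ from above.

In either case $\Delta$ is bounded below, and so $\omega$ is bounded above, on
each characteristic. Equation (\ref{J}) then prevents $J$ from reaching zero.

It remains to check that the characteristics fill the star. Fix $y$, let $I$ be
the open set of $t_0$ for which this depth is reached before $t_{\rm h}$, and
let $\phi(t_0)$ be the arrival time. Then $d\phi/dt_0=J>0$. By (\ref{lag}), $I$
contains all sufficiently early times, and $\phi\to-\infty$ as
$t_0\to-\infty$. If $\phi$ stayed away from $t_{\rm h}$ near a finite endpoint
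of a component of $I$, continuous dependence in (\ref{char}) would place that
endpoint in $I$, which is impossible. Since $\phi$ increases, no component has
a finite left endpoint. So $I$ is a half-line, and $\phi\to t_{\rm h}$ at its
right end.

Exactly one characteristic therefore passes through each point, and $J>0$
makes the resulting $Y(t,y)$ smooth. Any continuously differentiable solution
with the same surface values obeys (\ref{char}), and so agrees with it.

\medskip\noindent
{\bf (C)} {\em For $0\le\sigma\le2$ and all $\alpha,\beta>0$, the full transport
equation with surface condition (\ref{surface}) has a unique positive solution
$T_{\rm F}$, smooth for $0\le r\le r_\Sigma$ and $t<t_{\rm h}$.}
\medskip

When $\sigma=1$ the solution reduces to quadratures. In this case $kN=Y/\beta$,
and (\ref{char}) is a Bernoulli equation. With $G=(1-s)/s^2$, for which
$\dot G/G=k(1+\delta)$, we find
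\[
{G^{2/5}\over Y}=\left({G^{2/5}\over Y_\Sigma}\right)_{t_0}
-{2\over5\beta}\int_{t_0}^tG^{2/5}dt\,,\qquad
y={\alpha\over5\beta}\int_{t_0}^t{Y^4\over H}\,dt\,.
\]

\subsection*{4.2 Opaque limit}

The diffusion regime is reached by letting the collision time go to zero with
$\tau/\tau_{\rm c}$ fixed. We therefore take $\alpha\to0$ at fixed
$\beta/\alpha$, for a given star and luminosity. Fix $t<t_{\rm h}$ and an
earlier time $t_{\rm a}$, and let $C$ denote positive constants independent of
$\alpha$.

On $[t_{\rm a},t]$ the functions $H$, $k$ and $Y_\Sigma$ are bounded above and
away from zero, and $\Delta_\Sigma$ is bounded. For a characteristic that
starts in this interval, equations (\ref{defs}) and (\ref{dX}) imply that, up
to time $t$,
\be \label{low}
X\ge{1+y/\alpha\over C}\,,\qquad N\ge{1\over C\beta}\,.
\ee
Its travel time is at most $C\int_0^{y_{\rm c}}(1+y/\alpha)^{-4/n}dy$, which
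tends to zero. For small $\alpha$, the curve starting at $t_{\rm a}$ thus
reaches the centre before $t$. Since characteristics do not cross, all those
meeting the slice $t$ start in $[t_{\rm a},t]$.

Put $Z=\Delta-\Delta_*$. Equation (\ref{ric}) takes the form
\[
5\,{dZ\over d\lambda}=-2nNZ+E\,,\qquad |E|\le C(1+Z^2)\,.
\]
Choose $K$ larger than all the surface values of $|Z|$ on $[t_{\rm a},t]$. For
small $\beta$, the first term dominates at $|Z|=K$ by (\ref{low}), so that
$|Z|\le K$ throughout. Then $E$ is bounded, and integration gives
\[
|Z|\le K\exp\left(-{2n\over5}\int N\,d\lambda\right)+C\beta\,.
\]
The range of $\lambda$ is bounded, so by (\ref{char}) the exponential is at most
$CX_\Sigma(t_0)/X$. Hence on the slice $t$,
\be \label{Z}
|\Delta-\Delta_*|\le{C\over1+y/\alpha}+C\beta\,.
\ee

In particular $\Delta/N=O(\beta)$, and (\ref{grad}) gives
$Y=\tilde Y[1+O(\beta)]$ uniformly in $y$. The same is true of the truncated
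solution, for which $Y\ge Y_\Sigma$ again implies $N\ge1/(C\beta)$. In both
theories, integration of (\ref{grad}) yields
\[
X-\tilde X={2n\beta Hk\over\alpha}\int_0^yY^{-\sigma}\Delta\,dy\,,
\]
with $\Delta$ read as $5-4s$ in the truncated case. Also
$X-\tilde X=n\tilde Y^{n-1}(Y-\tilde Y)[1+O(\beta)]$. It follows that
\[
{T_{\rm F}-\tilde T\over T_{\rm M}-\tilde T}={\langle\Delta\rangle\over5-4s}+O(\beta)\,,
\]
where $\langle\Delta\rangle$ is the average over $(0,y)$ with weight
$\tilde Y^{-\sigma}$.

Now $\tilde X$ lies between constant multiples of $1+y/\alpha$, so (\ref{Z})
gives
\[
\left|\langle\Delta\rangle-\Delta_*\right|\le C\beta+
C\,{\int_0^{y/\alpha}(1+x)^{-1-\sigma/n}dx\over\int_0^{y/\alpha}(1+x)^{-\sigma/n}dx}\,.
\]
For $y>0$ the denominator diverges as $\alpha\to0$, because $\sigma/n\le1$. The
ratio of the integrands tends to zero at large $x$, and therefore so does the
ratio of the integrals.

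\medskip\noindent
{\bf (D)} {\em For $0\le\sigma\le2$, at every $t<t_{\rm h}$ and $r<r_\Sigma$, the
opaque limit gives}
\be \label{ratio}
{T_{\rm F}-\tilde T\over T_{\rm M}-\tilde T}\;\longrightarrow\;
{1-4\sigma+2(1+\sigma)\sqrt f\over2(4-\sigma)\left(5-4\sqrt f\right)}\,.
\ee

The limit is independent of position, of the initial static star and of
$\tau/\tau_{\rm c}$. It is always less than ${3\over8}$, so the truncated
equation does not give the leading relaxational correction, however short the
relaxation time. For constant collision time the limit lies between
${1\over40}$ and ${3\over8}$. For thermal neutrinos it is
\be \label{nu}
-\,{1-\sqrt f\over5-4\sqrt f}\qquad\left(\sigma=\tfrac32\right),
\ee
which is negative throughout the collapse. At any given interior point and
time, a sufficiently opaque star then has
\[
T_{\rm F}<\tilde T<T_{\rm M}\,.
\]

The choice of surface law is not responsible for this. The proofs of (C) and
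(D) use only that $Y_\Sigma$ is smooth and positive, that
$\Delta_\Sigma>-{3\over2}\delta$, and that $H/U_\Sigma$ is bounded as
$t\to-\infty$. These conditions also hold for the local law
$T_\Sigma^4\propto q_\Sigma$, for which $\Delta_\Sigma={3\over8}-{3\over2}\delta$.

\subsection*{4.3 Thresholds for heating and cooling}

We return to arbitrary $\alpha$ and $\beta$, with the surface law
(\ref{surface}). Along a given characteristic, (\ref{ric}) may be viewed as a
linear equation for $\Delta$, with a continuous coefficient and the source
$2nN\Delta_*$. So $\Delta$ is positive if $\Delta_\Sigma\ge0$ at the start and
$\Delta_*>0$ thereafter. It is negative if both signs are reversed.

The sign of $\Delta_*$ is that of $s-s_*$. For $\Delta_\Sigma$, the first form
in (\ref{DS}) is positive when $s\ge{3\over4}$, which settles the case
$\mu\ge{3\over4}$. The quadratic in the second form has discriminant
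$484\mu^2-516\mu+81$. For $\mu<{3\over4}$ this is positive exactly when
\be \label{mustar}
\mu<\mu_*={129-6\sqrt{190}\over242}\approx0.191\,.
\ee
Thus $\Delta_\Sigma\ge0$ at all times if $\mu\ge\mu_*$. If $\mu<\mu_*$, the
quadratic is positive at $s=\mu$ and $s={3\over4}$ and has its minimum between
them. Then $\Delta_\Sigma$ is negative precisely between the roots
\[
s_\pm={9+22\mu\pm\sqrt{484\mu^2-516\mu+81}\over24}\,,\qquad
\mu<s_-<s_+<\tfrac34\,.
\]

Let $s_{\rm c}=\max(\mu,s_*,s_+)$, omitting $s_+$ when $\mu\ge\mu_*$. A
characteristic that ends at an interior point with $s\ge s_{\rm c}$ has
$s>s_{\rm c}$ at all its earlier points. It therefore has $\Delta>0$, and
(\ref{grad}) gives $X_y>\tilde X_y$ and $X>\tilde X$.

The value $s_{\rm c}$ cannot be lowered. If $s_-<s<s_+$, then (\ref{grad})
shows that $T_{\rm F}<\tilde T$ just beneath the surface, for every $\alpha$
and $\beta$. If $\mu<s<s_*$, then (\ref{ratio}) shows that $T_{\rm F}<\tilde T$
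in a sufficiently opaque star. Finally, $s_*\le\mu$ is equivalent to
$\sigma\le(1+2\mu)/(4-2\mu)$.

\medskip\noindent
{\bf (E)} {\em Let $0\le\sigma\le2$. For all $\alpha$ and $\beta$, the full theory
raises the interior temperature and its gradient while $\sqrt f>s_{\rm c}$, and
this threshold is sharp. Heating persists up to horizon formation for all
$\alpha$ and $\beta$ if and only if}
\be \label{thr}
\mu\ge\mu_*\qquad\mbox{and}\qquad\sigma\le{1+2\mu\over4-2\mu}\,.
\ee

Since $\mu<1$, no star meets this condition with $\sigma\ge{3\over2}$.

Cooling of the whole interior can also be shown without taking a limit. Suppose
that $\mu<\mu_*$ and $1\le\sigma\le2$, so that $s_+<{3\over4}\le s_*$. Let
$t_1<t_2$ be the times at which $s=s_+$ and $s=s_-$. If $t\ge t_1+\ell(t_1)$,
then by (\ref{lag}) every characteristic meeting the slice $t$ starts at or
after $t_1$. If also $t\le t_2$, each of them has $\Delta_\Sigma\le0$ and
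$\Delta_*<0$. Hence $\Delta<0$ in the interior, and (\ref{grad}) gives the
following.

\medskip\noindent
{\bf (F)} {\em Let $\mu<\mu_*$ and $1\le\sigma\le2$. For all $\alpha$ and $\beta$,}
\be \label{cool}
T_{\rm F}<\tilde T<T_{\rm M}\qquad\mbox{for}\quad 0\le r<r_\Sigma\,,\quad
t_1+\ell(t_1)\le t\le t_2\,.
\ee

As an example, take an initial star of uniform density with $\mu=0.1$. Then
$A_0(0)={1\over2}(3A_\Sigma-1)$, and the formulas above give
\[
y_{\rm c}\approx0.024\,,\quad s_+\approx0.71\,,\quad s_-\approx0.22\,,\quad
a(t_2-t_1)\approx0.27\,,\quad a\ell(t_1)\approx0.082\,{\beta\xi\over\alpha}\,.
\]
The interval in (\ref{cool}) is non-empty whenever $\beta\xi/\alpha\le3$. For
black-body transport, $2\xi$ is Stefan's constant and $\gamma$ is
${16\over3}$ times that constant, so $\tau=\tau_{\rm c}$ gives
$\beta\xi/\alpha={3\over32}$. The whole interior is then cooler than the Eckart
prediction for almost all of the time between $t_1$ and $t_2$, whatever the
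opacity.

\section*{5 Conclusions}

We have compared causal and Eckart temperatures in radiating collapse without
assuming a small relaxation time or a constant collision time. In any spherical
star the difference is given by the integral (\ref{exact}). Its sign is
controlled by the growth of the flux in the truncated theory, and by the growth
of the entropy deficit $bq^2V$ in the full theory. The first criterion accounts
for the heating found by GMM, and the bounds (\ref{B}) extend their
constant collision-time formula to general stars and to $0\le\sigma<4$.

The second criterion leads to different behaviour. In the model of GMM, the
full equation has a unique smooth solution up to horizon formation, and heating
is guaranteed throughout only in the range (\ref{thr}). For thermal neutrino
transport the effect is reversed, both in the opaque limit (\ref{nu}) and, for
stars of low initial compactness, over the explicit interval (\ref{cool}). The
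origin of the reversal is simple. In an opaque interior with
$\sigma={3\over2}$, the Eckart temperature obeys $\tilde T^5\propto H^2$ along
each flow line, while $q^2V\propto H^2f$. The entropy deficit is then
proportional to $f$, and falls as the star contracts even though the flux
grows. A higher core temperature is therefore not a general consequence of
causal heat transport.

Our treatment shares a limitation of the earlier work, since no equation of
state is imposed to relate $T$ to the density and pressure. The results of
section 4 are also specific to the model (\ref{model}), to $\sigma\le2$ and to
the form (\ref{IS}) of the causal theory. Criterion (A) already allows for
shear and for density-dependent coefficients, and can be applied to other
models using only their Eckart temperatures. A natural next step would be to
include the couplings between heat flux and viscous stress, and to solve the
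transport and field equations together with a given equation of state.

\section*{References}

\begingroup
\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Bonnor W. B., de Oliveira A. K. G., Santos N. O., 1989, Phys. Rep., 181, 269

de Oliveira A. K. G., Santos N. O., Kolassis C. A., 1985, MNRAS, 216, 1001

Di Prisco A., Herrera L., Esculpi M., 1996, Class. Quantum Grav., 13, 1053

Govender M., 2026, arXiv:2611.39698

Govender M., Maartens R., Maharaj S. D., 1999, MNRAS, 310, 557 (gr-qc/9810001)

Govender M., Maharaj S. D., Maartens R., 1998, Class. Quantum Grav., 15, 323

Govender M., Reddy K. P., Maharaj S. D., 2014, Int. J. Mod. Phys. D, 23, 1450013

Govinder K. S., Govender M., 2001, Phys. Lett. A, 283, 71

Govinder K. S., Govender M., Maharaj S. D., 2026, arXiv:2609.02655

Herrera L., Di Prisco A., Fuenmayor E., Troconis O., 2009, Int. J. Mod. Phys. D, 18, 129

Herrera L., Santos N. O., 1997, MNRAS, 287, 161

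Herrera L., Santos N. O., 2004, Phys. Rev. D, 70, 084004

Hiscock W. A., Lindblom L., 1983, Ann. Phys., 151, 466

Hiscock W. A., Salmonson J., 1991, Phys. Rev. D, 43, 3249

Israel W., Stewart J. M., 1979, Ann. Phys., 118, 341

Lax P. D., 1964, J. Math. Phys., 5, 611

Maartens R., 1995, Class. Quantum Grav., 12, 1455

Maartens R., 1996, astro-ph/9609119

Maharaj S. D., Govender M., 2005, Int. J. Mod. Phys. D, 14, 667

Martinez J., 1996, Phys. Rev. D, 53, 6921

Naidu N. F., Govender M., 2005, gr-qc/0510013

Naidu N. F., Govender M., Govinder K. S., 2006, Int. J. Mod. Phys. D, 15, 1053

Santos N. O., 1985, MNRAS, 216, 403

\endgroup

\end{document}
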